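\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{defn}[prop]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathsf M}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bS}{\mathbf S}

\title{Polynomial patterns over fields of characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which polynomial patterns $x+P_1(t),\dots,x+P_k(t)$ satisfy the theorems of van der Waerden and Szemer\'edi over a field of characteristic zero. The coefficients, the constant terms and the number of variables are arbitrary.

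Both theorems hold unless there are functions $\phi_i$ with $\sum_i\phi_i(x+P_i(t))=1$ and $\sum_i\phi_i(x)=0$. For algebraic coefficients it suffices to test ordinary polynomials $\phi_i$, but for transcendental coefficients it does not. As a corollary, we characterise the integer polynomial patterns that occur in every dense subset of $\mathbb F_p$ for large $p$. The results extend to non-degenerate patterns in any dimension.

The proof combines concatenation of Host--Kra factors, equidistribution on adelic nilmanifolds, and a descent argument that turns obstructions on nilmanifolds into additive ones.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Polynomial patterns}
Let $K$ be a field of characteristic zero and let $V=K^d$. A \emph{pattern} is a tuple $P=(P_1,\dots,P_k)$, $k\geq2$, of polynomial maps $K^m\to V$. Its \emph{configurations} are the tuples
$$\bigl(x+P_1(t),\dots,x+P_k(t)\bigr),\qquad x\in V,\ t\in K^m,$$
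and a configuration is \emph{proper} if its entries are distinct. We call $P$ \emph{partition regular} if every finite colouring of $V$ has a monochromatic proper configuration. We call it \emph{density regular} if for every $\delta>0$ there is a finite set $W\subset V$ such that every $A\subset W$ with $|A|\geq\delta|W|$ contains a proper configuration. We want to know which patterns have these properties. The main case is $d=1$.

Bergelson and Leibman \cite{BL} proved that integer polynomial patterns with $P_i(0)=0$ are density regular, and this was extended to fields and integral domains in \cite{BLM}. Over $\Z$, the case of arbitrary constant terms was settled by Bergelson, Leibman and Lesigne \cite{BLL}: a pattern is regular exactly when the differences $P_i-P_j$ have a common root modulo every integer. See \cite{BR} for rings of integers.

An infinite field has no congruences, so the answer must take another form. Polynomials that are linearly independent modulo constants are known to be good, by Peluse \cite{Peluse} for finite fields of large characteristic and by Best and Ferr\'e Moragues \cite{BF} in characteristic zero. Kuca \cite{Kuca} counted configurations in $\mathbb F_p$ for several dependent families. To our knowledge no general criterion was known, even for $K=\Q$. Three examples with $d=1$ show what has to be explained.

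The pattern $(0,t,2t+1)$ is not partition regular. Its configurations satisfy $z_1-2z_2+z_3=1$, and a colouring of Rado \cite{Rado} avoids this equation.

The pattern $(0,t,2t,t^2+1)$ satisfies no such linear equation. It still fails, because
\begin{equation}\label{eq:example}
(z_4-z_1)-\tfrac12\bigl(z_1^2-2z_2^2+z_3^2\bigr)=1,
\end{equation}
and the same colouring can be applied to $z$ and $z^2$ together.

The pattern $(0,t,2t,t^3+1)$ looks much the same, and its differences have no common root modulo any prime. It is nevertheless density regular over $\Q$. Our main result says that identities such as \eqref{eq:example} are the only reason for failure.

\begin{defn}
An \emph{obstruction} for $P$ is a tuple of functions $\phi_1,\dots,\phi_k\colon V\to\Q$ such that, for all $x\in V$ and $t\in K^m$,
\begin{equation}\label{eq:obs}
\sum_{i=1}^k\phi_i\bigl(x+P_i(t)\bigr)=1\qquad\text{and}\qquad\sum_{i=1}^k\phi_i(x)=0.
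\end{equation}
\end{defn}

Solutions of \eqref{eq:obs} with values in $K$ also give obstructions, by composing with a $\Q$-linear map $K\to\Q$ that fixes $1$. A map from $V$ to a $\Q$-vector space has \emph{degree at most $D$} if it is annihilated by any $D+1$ difference operators $\phi\mapsto\phi(\cdot+v)-\phi$. For example, a derivation of $K$ has degree at most one.

We say that $P$ is \emph{non-degenerate} if
$$\deg\lambda\circ(P_i-P_j)=\deg(P_i-P_j)\geq1$$
for all $i\neq j$ and every non-zero $K$-linear form $\lambda$ on $V$. For $d=1$ this only asks that the differences be non-constant. That is no loss: if $P_i-P_j$ is a constant, then either no configuration is proper or two colours separate $z_i$ from $z_j$. For an example in higher dimension, take such polynomials in $K[t]$ and evaluate them at $t\in V=\mathrm{Mat}_n(K)$.

\begin{thm}\label{thm:main}
Let $P$ be a non-degenerate pattern over a field of characteristic zero. There is an integer $D$, computable from $d$, $k$ and the degree of $P$, such that the following are equivalent:
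\begin{enumerate}
\item $P$ is density regular;
\item $P$ is partition regular;
\item $P$ has no obstruction;
\item $P$ has no obstruction of degree at most $D$.
\end{enumerate}
\end{thm}

We call such patterns \emph{regular}. For $K=\Q$, condition (4) says that a finite linear system has no solution, so regularity is decidable. Ordinary polynomial identities suffice in somewhat greater generality.

\begin{cor}\label{cor:alg}
Let $P$ be a non-degenerate pattern whose coefficients are algebraic over $\Q$. Then $P$ is regular if and only if \eqref{eq:obs} has no solution with $\phi_i\in K[x_1,\dots,x_d]$.
\end{cor}

For instance, it is enough that the differences $P_i-P_j$ have a common zero over $\overline\Q$. For our third example, apply $\partial_t(\partial_t-\partial_x)(\partial_t-2\partial_x)$ to the first identity in \eqref{eq:obs}. Only the term $\phi_4(x+t^3+1)$ survives, and its highest power of $t$ shows that $\phi_4$ is constant. Setting $t=0$ then gives $0=1$.

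The assumption on the coefficients cannot be dropped.

\begin{prop}\label{prop:trans}
Let $\alpha\in\C^\times$ with $\alpha^6\neq1$. Consider the pattern over $\C$, in the variables $t,u,r$, formed by the eleven polynomials
$$\zeta\alpha^jt+\zeta^{-1}\alpha^{-j}u\quad(\zeta^3=1,\ j=-1,0,1),\qquad r,\qquad r+tu+1.$$
Then \eqref{eq:obs} has no solution in $\C[x]$, and the pattern is regular if and only if $\alpha$ is algebraic.
\end{prop}

The obstruction here is built from a derivation. We borrow this idea from Euclidean Ramsey theory, where P\'alv\"olgyi \cite{Pal} used it to find a non-Ramsey set on a circle. See also the classification of Euclidean Ramsey sets in \cite{OAI}.

\subsection{Finite fields}
Density regularity is witnessed by a finite set, so it survives reduction modulo large primes. We obtain the exact scope of the polynomial Szemer\'edi theorem in $\mathbb F_p$.

\begin{thm}\label{thm:finite}
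Let $P$ be a non-degenerate pattern with integer coefficients.
\begin{enumerate}
\item Suppose that \eqref{eq:obs} has no solution in $\Q[x_1,\dots,x_d]$. For every $\delta>0$ there is $p_0$ with the following property. If $R\neq0$ is a finite commutative ring in which all primes up to $p_0$ are invertible, then every subset of $R^d$ of density at least $\delta$ contains a proper configuration.
\item Otherwise, for every large prime $p$, some subset of $\mathbb F_p^d$ of density at least $(4k)^{-k}$ contains no configuration.
\end{enumerate}
\end{thm}

\subsection{Beyond non-degenerate patterns}
Theorem \ref{thm:main} is complete for $d=1$. For $d\geq2$ it leaves out corner-like patterns, whose differences lie in proper subspaces. Their characteristic factors are larger than the Host--Kra factors, and our argument does not apply. We expect the same answer.

\begin{conj}
Conditions \textup{(1)--(3)} of Theorem \ref{thm:main} are equivalent for every pattern whose maps $P_i$ are distinct.
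\end{conj}

We prove nothing in small characteristic, and we give no useful bound on $p_0$.

\subsection{Outline of the proof}
The work lies in the implication (4)$\Rightarrow$(1). By duality, the absence of obstructions gives a \emph{signed} average of configurations that functions of bounded degree cannot tell apart from $(0,\dots,0)$. We must turn this into positivity of $\mu(\bigcap_iT^{-P_i(t)}B)$, for a measure preserving action $T$ of $V$.

In \S\ref{sec:HK} we show that a Host--Kra factor $Z^s$ is characteristic for averages over the lines through any point $t_0$. The Bergelson--Leibman theorem can be applied along these lines. It therefore suffices to find a single good $t_0$ when $B$ is $Z^s$-measurable. This matters because $V$ may have infinite dimension over $\Q$, while a single $t_0$ can be sought within a finite-dimensional subspace $H$.

The group $H$ is still not finitely generated, and restricting to a lattice would bring congruences back. In \S\ref{sec:model} we model $B$ on an \emph{adelic} nilmanifold instead.

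In \S\ref{sec:rec} we prove recurrence there. The configurations equidistribute in a homogeneous subset of the $k$-th power of the nilmanifold, and we need this subset to meet the diagonal. The key point is that membership in it is a linear condition on functions of the separate coordinates, once these functions may take values in $\A\otimes_\Q\A$. The signed average then applies.

\section{Notation, conventions and preliminaries}

For a countable abelian group $V$, a \emph{$V$-system} is a standard probability space $(X,\mu)$ with a measure preserving action $(T^v)_{v\in V}$. We write $T^vf=f\circ T^v$. Functions on $X$ are real-valued.

\subsection{Obstructions and signed averages}
The first lemma is the colouring of Rado \cite{Rado}, in the form used in \cite{EGMRSS}.

\begin{lem}\label{lem:colour}
A pattern with an obstruction is not partition regular.
\end{lem}

\begin{proof}
Cut $\R/\Z$ into $2k$ equal half-open arcs. Colour $x$ by the list of arcs containing $\phi_1(x)/2,\dots,\phi_k(x)/2$. For any configuration $z$, \eqref{eq:obs} gives
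$$\frac12=\sum_i\frac{\phi_i(z_i)-\phi_i(z_1)}2.$$
If $z$ were monochromatic, each term would be at distance less than $1/2k$ from $\Z$, which is impossible.
\end{proof}

\begin{lem}\label{lem:signed}
Suppose that $P$ has no obstruction of degree at most $D$. Then there are finitely many $(x_j,t_j)\in V\times K^m$ and $\theta_j\in\Q$ such that
\begin{equation}\label{eq:signed}
\sum_j\theta_j\,\phi\bigl(x_j+P_i(t_j)\bigr)=\phi(0)\qquad(1\leq i\leq k)
\end{equation}
for every map $\phi$ of degree at most $D$ from $V$ to a $\Q$-vector space.
\end{lem}

\begin{proof}
Let $I$ be the augmentation ideal of the group algebra $\Q[V]$ and put $R=\Q[V]/I^{D+1}$. Maps of degree at most $D$ on $V$ correspond to linear maps on $R$. A configuration $z$ defines an element $[z]=([z_1],\dots,[z_k])$ of $R^k$. By assumption, no linear form on $R^k$ vanishes on the diagonal and equals $1$ on every $[z]$. Hence there is a relation
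$$\sum_j\theta_j[z^j]=(\nu,\dots,\nu),\qquad\sum_j\theta_j=1.$$
The element $\nu$ has augmentation $1$, so it is invertible in $R$. Multiply the relation by $\nu^{-1}$. Since translates of configurations are configurations, we obtain \eqref{eq:signed}.
\end{proof}

\subsection{Means and polynomial recurrence}
From here to the end of \S\ref{sec:rec}, the field $K$ is countable. Its affine group is solvable, so there is a mean $\M$ on $K$ invariant under all maps $\tau\mapsto a\tau+b$ with $a\neq0$. On $K^n$ we use the iterated mean. By induction on $n$, it gives mass zero to the zero set of a non-zero polynomial.

For a bounded family $(u_\tau)_{\tau\in K}$ in a Hilbert space, with weak mean $w$, we have the van der Corput inequality
\begin{equation}\label{eq:vdc}
\|w\|^2\leq\M_h\M_\tau\langle u_{\tau+h},u_\tau\rangle.
\end{equation}
Indeed, $h\mapsto\M_\tau\langle u_{\tau+h}-w,u_\tau-w\rangle$ is positive definite, so its mean is non-negative.

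\begin{lem}\label{lem:BL}
Let $Q_1,\dots,Q_k\colon K^n\to V$ be polynomial maps vanishing at $0$, and let $B$ be a set of positive measure in a $V$-system. Then $\M_y\,\mu(\bigcap_iT^{-Q_i(y)}B)>0$.
\end{lem}

\begin{proof}
Let $Q_{ij}$, $1\leq j\leq e$, be the homogeneous parts of $Q_i$, and let $\beta=\mu(B)$. By the multidimensional polynomial Szemer\'edi theorem \cite{BL}, there is $N$ such that every subset of $\{1,\dots,N\}^{ke}$ of density at least $\beta/2$ contains points
$$u,\qquad u+\sum_j\ell^je_{ij}\quad(1\leq i\leq k)$$
with $1\leq|\ell|\leq N$. Here $(e_{ij})$ is the standard basis. Fix $y$. For $x$ in a set of measure at least $\beta/2$, the set of $u$ with $T^{\sum u_{ij}Q_{ij}(y)}x\in B$ has density at least $\beta/2$. Therefore
$$\sum_{1\leq|\ell|\leq N}\mu\Bigl(\bigcap_iT^{-Q_i(\ell y)}B\Bigr)\geq\frac\beta{2N^{ke}}.$$
Take the mean in $y$ and use its invariance under dilations.
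\end{proof}

\subsection{Box factors}\label{ss:box}
Let $\mathcal H=(H_1,\dots,H_l)$ be subgroups of $V$, and write $\Delta_vf=f\cdot T^vf$. The \emph{box seminorm} of $f\in L^\infty(X)$ is defined by letting $\|f\|_{\mathcal H}^{2^l}$ be the iterated average of $\int\Delta_{v_1}\cdots\Delta_{v_l}f\,d\mu$ over $v_j\in H_j$. We use the following facts, which go back to \cite{HK,Host} and are proved in this generality in \cite[\S\S1--2]{TZ}.

The averages exist along all F\o lner sequences and do not depend on them, so they can be computed with invariant means. One has $\|f\|_{\mathcal H}\leq\|f\|_{2^l}$. There is a $V$-invariant factor $Z_{\mathcal H}$, with conditional expectation $\Pi_{\mathcal H}$, such that
$$\|f\|_{\mathcal H}=0\iff\Pi_{\mathcal H}f=0.$$
If $Y$ is a factor of $X$, then $Z_{\mathcal H}(Y)\subset Z_{\mathcal H}(X)$. The concatenation theorem of Tao and Ziegler states that
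\begin{equation}\label{eq:concat}
L^\infty\bigl(Z_{(H_i)_i}\bigr)\cap L^\infty\bigl(Z_{(H'_j)_j}\bigr)\subset L^\infty\bigl(Z_{(H_i+H'_j)_{i,j}}\bigr).
\end{equation}

When $\mathcal H$ consists of $s+1$ copies of $V$, we get the \emph{Host--Kra factor} $Z^s$. These factors increase with $s$. In this case every $f\in L^\infty(X)$ has a \emph{dual function}
\begin{equation}\label{eq:dual}
\mathcal Df=\lim_{n\to\infty}\E_{g\in\Phi_n}\prod_{\epsilon\in\{0,1\}^{s+1}\setminus\{0\}}T^{\epsilon\cdot g}f,
\end{equation}
where the limit is in $L^2$ along a suitable F\o lner sequence $(\Phi_n)$ of $V^{s+1}$. It satisfies $\int f\,\mathcal Df\,d\mu=\|f\|_{\mathcal H}^{2^{s+1}}$.

\subsection{Nilsequences}
A \emph{filtered nilmanifold} of degree at most $s$ is a quotient $G/\Gamma$ of a connected, simply connected nilpotent Lie group by a lattice, together with rational subalgebras
$$\mathfrak g=\mathfrak g_0=\mathfrak g_1\supset\mathfrak g_2\supset\dots\supset\mathfrak g_{s+1}=0,\qquad[\mathfrak g_i,\mathfrak g_j]\subset\mathfrak g_{i+j}.$$
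A \emph{polynomial sequence} $g\colon\Z^r\to G$ is a map of the form $\exp(\sum_\alpha\xi_\alpha n^\alpha)$ with $\xi_\alpha\in\mathfrak g_{|\alpha|}$. A \emph{horizontal character} is a continuous homomorphism $\eta\colon G\to\R$ with $\eta(\Gamma)\subset\Z$.

We need two results of Green and Tao. The first is the arithmetic regularity lemma \cite[Prop.~2.7]{GTreg}, which rests on the inverse theorem of \cite{GTZ}. We write $[N]=\{1,\dots,N\}$, and norms on $[N]$ are normalised.

\begin{thm}\label{thm:reg}
Given $s\geq1$ and $\varepsilon>0$, there are $M$ and finitely many filtered nilmanifolds of degree at most $s$ with the following property. Every $f\colon[N]\to[0,1]$ can be written as
$$f(n)=F(g(n)\Gamma)+f_{\rm sml}(n)+f_{\rm unf}(n),$$
where $G/\Gamma$ is one of these nilmanifolds, $g$ is a polynomial sequence, $F\colon G/\Gamma\to[0,1]$ is $M$-Lipschitz, $\|f_{\rm sml}\|_{L^2[N]}\leq\varepsilon$ and $\|f_{\rm unf}\|_{U^{s+1}[N]}\leq\varepsilon$.
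\end{thm}

The second is the quantitative form of Leibman's theorem \cite{Leibman}. See \cite[Thm.~8.6]{GTequi} and its erratum; we use it only on cubes.

\begin{thm}\label{thm:GT}
Given a filtered nilmanifold, $F\in C(G/\Gamma)$, $r\geq1$ and $\delta>0$, there are $M$ and a finite set of non-trivial horizontal characters with the following property. If a polynomial sequence $g$ satisfies
$$\Bigl|\E_{n\in[N]^r}F(g(n)\Gamma)-\int F\Bigr|>\delta,$$
then for one of these characters $\eta(g(n))=\sum_\alpha a_\alpha\binom n\alpha$, where $\|a_\alpha\|_{\R/\Z}\leq MN^{-|\alpha|}$ for all $\alpha\neq0$.
\end{thm}

\subsection{Adelic nilmanifolds}\label{ss:adelic}
A \emph{unipotent group} $\bG$ is given by a finite-dimensional nilpotent Lie algebra $\mathfrak g$ over $\Q$. For a commutative $\Q$-algebra $R$, the logarithm identifies $\bG(R)$ with $\mathfrak g\otimes R$, equipped with the Baker--Campbell--Hausdorff product. \emph{Subgroups} of $\bG$ correspond to subalgebras of $\mathfrak g$, so there are countably many. A map $\Q^r\to\bG(R)$ is \emph{polynomial} if its logarithm is.

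Let $\A=\R\times\A_f$ be the ring of adeles of $\Q$. The space $[\bG]=\bG(\A)/\bG(\Q)$ is compact. For a subgroup $\bL$, let $m_\bL$ be the image in $[\bG]$ of the Haar probability measure of $[\bL]$. By strong approximation, $\bG(\A)=U\bG(\R)\bG(\Q)$ for every open subgroup $U\subset\bG(\A_f)$. If $U$ is also compact, then $U\backslash[\bG]$ is the nilmanifold $\bG(\R)/(\bG(\Q)\cap U)$. Every lattice of $\bG(\R)$ contained in $\bG(\Q)$ contains some $\bG(\Q)\cap U$. We refer to \cite{PR} for background.

Suppose that $\mathfrak g$ has a filtration of degree at most $s$, and let $H=\Q^r$. The polynomials $\sum_\alpha\xi_\alpha v^\alpha$ on $H$ with $\xi_\alpha\in\mathfrak g_{|\alpha|}$ form a nilpotent Lie algebra of step at most $s$. We call the corresponding group $\bP$ a \emph{polynomial group of degree $s$ over $H$}. The shifts $(T^vp)(u)=p(u+v)$ are automorphisms of $\bP$, so $H$ acts on $[\bP]$ by homeomorphisms. For $p\in\bP(\A)$, the map $v\mapsto\log T^vp$ has degree at most $s$.

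\section{Reduction to Host--Kra factors}\label{sec:HK}

This section identifies a characteristic factor for a non-degenerate pattern $P$.

\begin{thm}\label{thm:char}
There is $s\geq1$, computable from $d$, $k$ and the degree of $P$, with the following property. For every $V$-system, all $f_1,\dots,f_k\in L^\infty(X)$ and every $t_0\in K^m$, the quantity
$$\M_{a\in K^m}\M_{\tau\in K}\int\prod_iT^{P_i(t_0+\tau a)}f_i\,d\mu$$
does not change when each $f_i$ is replaced by $\E[f_i\mid Z^s]$.
\end{thm}

We first bound the average by box seminorms along moving lines, and then merge the lines. For $\Z^d$-actions this scheme is due to Donoso, Ferr\'e Moragues, Koutsogiannis and Sun \cite{DFKS}.

\subsection{Control by lines}
Call a polynomial map $c\colon K^b\to V$ \emph{spanning} if its values span $V$ over $K$. Equivalently, $\lambda\circ c\neq0$ for every non-zero linear form $\lambda$.

A list $p_0=0,p_1,\dots,p_l$ of $V$-valued polynomials in $\tau\in K$ and $h\in K^b$ is \emph{admissible} if $p_1$ has the largest degree in the list and
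\begin{equation}\label{eq:adm}
\deg\lambda\circ(p_i-p_j)=\deg(p_i-p_j)\geq1\qquad(i\neq j,\ \lambda\neq0).
\end{equation}
In this subsection, degrees and leading coefficients refer to the variable $\tau$.

\begin{lem}\label{lem:PET}
For every admissible list there are $n$ and spanning maps $c_1,\dots,c_{l'}$ on some $K^{b'}$ with the following property. If $|f_{i,h}|\leq1$ and $f_{1,h}=f$ for all $h$, then
$$\Lambda:=\M_{h\in K^b}\Bigl|\M_\tau\int\prod_{i=0}^lT^{p_i(\tau,h)}f_{i,h}\,d\mu\Bigr|$$
satisfies
$$\Lambda^{2^n}\leq\M_{h\in K^{b'}}\|f\|_{Kc_1(h),\dots,Kc_{l'}(h)}.$$
The number $l'$ is bounded computably in terms of $l$ and $\deg p_1$.
\end{lem}

\begin{proof}
This is the PET induction of Bergelson \cite{Berg}, during which we keep track of \eqref{eq:adm}. Put $e=\deg p_1$.

\emph{The linear case.} Suppose that $e=1$ and let $b_i(h)$ be the slope of $p_i$. We have
$$\Bigl|\M_\tau\int\prod_{i=0}^lT^{\tau b_i}f_i\,d\mu\Bigr|\leq\|f_1\|_{(K(b_1-b_i))_{i\neq1}}$$
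whenever $|f_i|\leq1$. For $l=1$ this is the mean ergodic theorem. For larger $l$, Cauchy--Schwarz and \eqref{eq:vdc} remove $f_0$ and replace $f_i$ by $\Delta_{\sigma(b_i-b_0)}f_i$, with a mean over $\sigma$. Induction and H\"older's inequality give the bound. Constant terms of the $p_i$ only translate the functions, and the maps $b_1-b_i$ are spanning by \eqref{eq:adm}.

\emph{The inductive step.} Suppose that $e\geq2$. Choose $q$ of least degree among $p_1,\dots,p_l$, with leading term different from that of $p_1$ if possible. Introduce a new variable $h'$ and form the list of the polynomials
$$p_i(\tau)-q(\tau)\quad(i\geq1),\qquad p_i(\tau+h')-q(\tau)\quad(\deg p_i\geq2).$$
It contains $0$. We take $p_1(\tau+h')-q(\tau)$ as its first member. Cauchy--Schwarz, \eqref{eq:vdc} and translation by $-q$ give $\Lambda^2\leq\Lambda'$, where $\Lambda'$ is an average of the same form for the new list. The two factors that come from a linear $p_i$ are merged into one, and the function attached to the first member is still $f$.

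For scalar or vector polynomials $p,p'$ with $p$ non-constant, expansion in powers of $h'$ gives
$$\deg\bigl(p(\tau+h')-p'(\tau)\bigr)=\max\bigl(\deg(p-p'),\ \deg p-1\bigr).$$
So the degrees of the new differences are obtained from the old ones by a rule that is the same before and after applying $\lambda$. They are positive, and \eqref{eq:adm} persists.

The first member has degree $e$, unless $p_1,\dots,p_l$ all have the same leading term. In that case it has degree $e-1$, and no new member has degree $e$. Thus the new list is admissible.

\emph{Termination.} For each degree, count the distinct leading coefficients of the members of that degree. The step preserves these counts above $\deg q$ and lowers the count at $\deg q$. It at most doubles the length of the list. Lexicographic induction gives a computable bound on the number of steps needed to reach the linear case.
\end{proof}

\subsection{Merging the lines}
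The next lemma is a Bessel inequality in the style of \cite{TZ}. We follow the argument of Fr\k{a}czyk and Machado \cite[\S3]{FM}, in which a product of projections is identified with the projection onto the intersection before concatenating.

\begin{lem}\label{lem:bessel}
Let $c_1,\dots,c_l$ be spanning maps and put $\mathcal H(h)=(Kc_j(h))_j$. Suppose that $s\geq l^{2d}$, $|f|\leq1$ and $\E[f\mid Z^s]=0$. Then $\M_h\|f\|_{\mathcal H(h)}=0$.
\end{lem}

\begin{proof}
Let $Y$ be a factor of $X$ and $g\in L^\infty(Y)$. The function $g-\E[g\mid Z_{\mathcal H}(Y)]$ has zero box seminorm, and $Z_{\mathcal H}(Y)\subset Z_{\mathcal H}(X)$. Hence $\Pi_{\mathcal H}g=\E[g\mid Z_{\mathcal H}(Y)]$ lies in $L^\infty(Y)$. It follows that the projections $\Pi_h:=\Pi_{\mathcal H(h)}$ commute.

By Cauchy--Schwarz,
$$\bigl(\M_h\|\Pi_hf\|_2^2\bigr)^2=\langle f,\M_h\Pi_hf\rangle^2\leq\|\M_h\Pi_hf\|_2^2=\M_h\M_{h'}\|\Pi_h\Pi_{h'}f\|_2^2.$$
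Iterating, for the power of two $n$ with $d\leq n<2d$ we get
$$\bigl(\M_h\|\Pi_hf\|_2^2\bigr)^n\leq\M_{h^1}\cdots\M_{h^n}\|\Pi_{h^1}\cdots\Pi_{h^n}f\|_2^2.$$
By \eqref{eq:concat}, the range of $\Pi_{h^1}\cdots\Pi_{h^n}$ lies in the box factor of the $l^n$ subgroups
$$Kc_{j_1}(h^1)+\dots+Kc_{j_n}(h^n).$$
As the $c_j$ are spanning, each $\det(c_{j_1}(h^1),\dots,c_{j_d}(h^d))$ is a non-zero polynomial. So, outside a set of mean zero, all these subgroups equal $V$. The range then lies in $L^2(Z^s)$, and the product of projections annihilates $f$.

We conclude that $\M_h\|\Pi_hf\|_2^2=0$. The lemma follows, since $\|f\|_{\mathcal H(h)}\leq\|\Pi_hf\|_{2^l}$ and $|\Pi_hf|\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
By multilinearity and symmetry, it suffices to show that the average vanishes if $\E[f_1\mid Z^s]=0$. Choose $j$ such that $P_1-P_j$ has the largest degree. Then $\deg(P_i-P_j)\leq\deg(P_1-P_j)$ for all $i$. The degree in $\tau$ of a polynomial evaluated at $t_0+\tau a$ is its total degree. So the polynomials $(P_i-P_j)(t_0+\tau a)$ form an admissible list, with $h=a$. Apply Lemmas \ref{lem:PET} and \ref{lem:bessel}.
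\end{proof}

\section{From Host--Kra factors to adelic nilmanifolds}\label{sec:model}

We now replace a $Z^s$-measurable set by an algebraic model that is accurate enough to detect $k$-fold recurrence.

\begin{thm}\label{thm:model}
Let $B$ be a $Z^s$-measurable set of positive measure, where $s\geq1$, and let $H\subset V$ be a finite-dimensional $\Q$-subspace. There are a polynomial group $\bP$ of degree $s$ over $H$, an ergodic $H$-invariant probability measure $\rho$ on $[\bP]$ and a Borel set $A$ with $\rho(A)>0$ such that, for all $v_1,\dots,v_k\in H$,
$$\rho\Bigl(\bigcap_iT^{-v_i}A\Bigr)>0\quad\Longrightarrow\quad\mu\Bigl(\bigcap_iT^{-v_i}B\Bigr)>0.$$
\end{thm}

\begin{proof}
Identify $H$ with $\Q^r$ and put $\beta=\mu(B)$. For $x\in X$ let $\omega_x(v)=1_B(T^vx)$. Let $\Omega\subset\{0,1\}^H$ be the support of the law of $\omega_x$. It is compact and invariant under shifts.

\emph{Step 1 (dual functions).} There is a finite linear combination $\mathcal D$ of dual functions with
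$$\|(2\cdot1_B-1)-\mathcal D\|_1<\beta/4k.$$
Otherwise Hahn--Banach gives $f\in L^\infty(X)$ orthogonal to all dual functions but not to $2\cdot1_B-1$. Orthogonality to $\mathcal Df$ forces $\E[f\mid Z^s]=0$, which contradicts the $Z^s$-measurability of $B$.

\emph{Step 2 (passing to an interval).} For $n\geq1$ put $L=n\cdot n!$ and $Q_L=[-L,L]^r\cap\Z^r$. Let $\mathcal C$ be the set of $(v,h)\in\Z^r\times(\Z^r)^{s+1}$ such that $v+\epsilon\cdot h\in Q_L$ for all non-zero $\epsilon\in\{0,1\}^{s+1}$. These are the integer points in the $L$-dilate of a fixed bounded convex polytope with non-empty interior.

Let $w_n$ be the law of $v$ when $(v,h)$ is uniform in $\mathcal C$. It is supported in $Q_{3L}$ and has masses $O(L^{-r})$. Translation by $e\in\Z^r$ changes it by $O(|e|/L)$ in total variation. So the laws of $v/n!$ are asymptotically invariant under $H$.

Put $b=(4s+9)L$ and $\iota(v)=\sum_jv_jb^{j-1}$. The kernel of $\iota$ contains no non-zero vector of sup norm less than $b$. Thus $\iota$ embeds $Q_{3L}$ in the interval $J=[-b^r,b^r]\cap\Z$, and $|J|=O(L^r)$.

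Moreover, $\iota$ maps $\mathcal C$ bijectively onto the set of integer parallelepipeds whose vertices with $\epsilon\neq0$ lie in $\iota(Q_L)$. Indeed, if those vertices are $\iota(q_\epsilon)$, set $v=q_{e_1}+q_{e_2}-q_{e_1+e_2}$ and $h_j=q_{e_j}-v$. Then $q_\epsilon-v-\epsilon\cdot h$ lies in $\ker\iota$ and has norm at most $(4s+8)L$, so it vanishes.

We claim that, for almost every $x$, all $n$ and all $u\colon J\to\R$,
\begin{equation}\label{eq:anti}
\Bigl|\sum_vw_n(v)\,u(\iota v)\,\mathcal D(T^{v/n!}x)\Bigr|\leq C\|u\|_{U^{s+1}(J)},
\end{equation}
where $C$ depends only on $\mathcal D$, $r$ and $s$. It suffices to treat a single dual function $\mathcal Df$. Pass to a subsequence along which \eqref{eq:dual} converges almost everywhere. Write the left side as an average over $(v,h)\in\mathcal C$. By the F\o lner property, we may replace $g$ by $g+h/n!$ in \eqref{eq:dual}. For each fixed $g$ we then have an expression
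$$\E_{(v,h)\in\mathcal C}\,u(\iota v)\prod_{\epsilon\neq0}f_\epsilon(v+\epsilon\cdot h),$$
with $f_\epsilon$ supported in $Q_L$ and bounded by $\|f\|_\infty$. Transport it to $\Z$ by $\iota$. Since $|\mathcal C|\gg|J|^{s+2}$, the Gowers--Cauchy--Schwarz inequality gives \eqref{eq:anti}.

\emph{Step 3 (approximation by nilsequences).} By Step 1, for each $n$ we can choose $x_n$ satisfying \eqref{eq:anti} such that $\omega_{x_n}\in\Omega$ and
\begin{equation}\label{eq:choice}
\E_{w_n}\Bigl[\frac\chi k-|2\chi-1-\mathcal D_n|\Bigr]\geq\frac{3\beta}{4k}.
\end{equation}
Here $\chi(v)=\omega_{x_n}(v/n!)$ and $\mathcal D_n(v)=\mathcal D(T^{v/n!}x_n)$.

Regard $\chi|_{Q_{3L}}$ as a function on $J$, extended by zero, and apply Theorem \ref{thm:reg}. Let $\psi(v)\in[0,1]$ be the value of the nilsequence at $\iota v$. As $\chi$ takes the values $0$ and $1$,
$$|\chi-\psi|=(\chi-\psi)(2\chi-1)\leq|2\chi-1-\mathcal D_n|+(\chi-\psi)\mathcal D_n.$$
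By \eqref{eq:anti} and the bound on $w_n$, the last term has average $O(\varepsilon)$, uniformly in $n$. Fix $\varepsilon$ so that this is at most $\beta/4k$. We also have $(\chi-1+1/k)\psi\geq\chi/k-|\chi-\psi|$. Hence \eqref{eq:choice} gives
\begin{equation}\label{eq:corr}
\E_{w_n}\bigl[(\chi-1+1/k)\psi\bigr]\geq\beta/2k.
\end{equation}

\emph{Step 4 (the limit).} Along a subsequence, the filtered nilmanifold $\bG(\R)/\Gamma$ is fixed and the Lipschitz functions converge uniformly. Let $\bP$ be its polynomial group over $H$. Evaluation at $0$, followed by the projection $[\bG]\to\bG(\R)/\Gamma$, turns the Lipschitz functions into continuous functions $F_n\colon[\bP]\to[0,1]$ with a uniform limit $F$.

The $n$-th polynomial sequence, regarded as a function of $v/n!$, extends to an element $p_n\in\bP(\R)\subset\bP(\A)$. Thus $\psi(v)=F_n(T^{v/n!}p_n)$. Take a weak limit of the measures
$$\sum_vw_n(v)\,\delta_{T^{v/n!}(\omega_{x_n},\,p_n)}$$
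on the compact space $\Omega\times[\bP]$. It is $H$-invariant. By \eqref{eq:corr}, it has an ergodic component $\lambda$ with
$$\int\bigl(\omega(0)-1+1/k\bigr)F(p)\,d\lambda(\omega,p)>0.$$

Let $\rho$ be the second marginal of $\lambda$, and put
$$A=\{p:\E_\lambda[\omega(0)\mid p]>1-1/k\}.$$
Then $\rho(A)>0$. For almost every $p\in\bigcap_iT^{-v_i}A$, each of the $k$ events $\omega(v_i)=0$ has conditional probability less than $1/k$. So if this intersection has positive measure, the cylinder $\{\omega(v_1)=\dots=\omega(v_k)=1\}$ meets $\Omega$. By the definition of $\Omega$, this means that $\mu(\bigcap_iT^{-v_i}B)>0$.
\end{proof}

\section{Recurrence on adelic nilmanifolds}\label{sec:rec}

The absence of obstructions enters through the following statement.

\begin{thm}\label{thm:rec}
Let $H=\Q^r$ and let $z_1,\dots,z_k\colon\Q\to H$ be polynomial maps. Suppose that there are finitely many $\tau_j,\theta_j\in\Q$ such that
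\begin{equation}\label{eq:curve}
\sum_j\theta_j\,\phi(z_i(\tau_j))=\phi(0)\qquad(1\leq i\leq k)
\end{equation}
for all polynomials $\phi$ on $H$ of degree at most $s^2$. Let $\bP$ be a polynomial group of degree $s$ over $H$, let $\rho$ be an ergodic $H$-invariant probability measure on $[\bP]$, and let $\rho(A)>0$. Then $\rho(\bigcap_iT^{-z_i(\tau)}A)>0$ for some $\tau\in\Q$.
\end{thm}

\subsection{Equidistribution}
Over $\Q$, Leibman's theorem has no periodic part.

\begin{lem}\label{lem:equi}
Let $\bG$ be a unipotent group and $g\colon\Q^r\to\bG(\A)$ a polynomial map. There is a subgroup $\bL$ such that $g(v)\in g(0)\bL(\A)\bG(\Q)$ for all $v$, and such that $g$ equidistributes in $[\bG]$ to $g(0)m_\bL$ along every F\o lner sequence.
\end{lem}

\begin{proof}
We may assume that $g(0)=1$, and we use induction on $\dim\bG$.

Suppose that there is a non-trivial homomorphism $\eta$ from $\bG$ to the additive group, defined over $\Q$, such that $\eta\circ g$ has rational coefficients. Choose $\xi\in\mathfrak g$ with $\eta(\exp\xi)=1$. The polynomial map $g(v)\exp(-\eta(g(v))\xi)$ takes values in $\ker\eta$ and has the same image in $[\bG]$ as $g(v)$. The induction hypothesis applies.

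Suppose now that there is no such $\eta$. We show that $\bL=\bG$ works. If not, equidistribution fails for a continuous function $F$ invariant under some compact open subgroup $U\subset\bG(\A_f)$. Regard $F$ as a function on $\bG(\R)/\Gamma$, where $\Gamma=\bG(\Q)\cap U$. By the F\o lner property, there are $\delta>0$ and points $u_n\in\Q^r$ such that, with $N=n\cdot n!$,
$$\Bigl|\E_{v\in[N]^r}F\bigl(g(u_n+v/n!)\bigr)-\int F\,dm_\bG\Bigr|>\delta.$$

Filter $\mathfrak g$ by its lower central series, with each term repeated sufficiently often. The maps $g(u_n+\cdot/n!)$ are then adelic points of a single polynomial group. By strong approximation in that group,
$$g(u_n+v/n!)=\kappa_n(v)\,g_n(v)\,\gamma_n(v)\qquad(v\in\Z^r),$$
where $\kappa_n(v)\in U$, $\gamma_n(v)\in\bG(\Q)$, and $g_n$ is a real polynomial sequence. Apply Theorem \ref{thm:GT} to $g_n$. Along a subsequence, we get the same horizontal character $\eta$. It is defined over $\Q$, and $\eta(U)\subset\widehat\Z$ because $\Gamma$ is dense in $U$.

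Let $\psi$ be the image of $\eta\circ g$ in $\A/(\Q+\widehat\Z)=\R/\Z$. Then $\psi(u_n+v/n!)=\eta(g_n(v))$ modulo $1$. The bounds on the coefficients give
$$\psi(u_n+w)-\psi(u_n)\to0\qquad\text{for every }w\in\Q^r.$$
If $\psi$ had degree $e\geq1$, its $e$-fold differences would be constants. Evaluating them at $u_n$ would show that they all vanish. So $\psi$ is constant, and $\psi=0$.

The image of $\eta\circ g$ in $\A/\Q$ therefore lies in $(\Q+\widehat\Z)/\Q\cong\widehat\Z$. By interpolation at $v,2v,3v,\dots$, so does the image of $c\,q_e$, for some integer $c\geq1$ and each homogeneous part $q_e$ of $\eta\circ g$ with $e\geq1$. But $c\,q_e(v)=\ell^ec\,q_e(v/\ell)$ for all $\ell$, and $\widehat\Z$ has no non-zero element divisible by every integer. So $\eta\circ g$ has rational coefficients, a contradiction.
\end{proof}

\subsection{Descent}
The condition $g\in\bL(\A)\bG(\Q)$ involves an unknown rational point. We remove it by comparing two copies of $g$. Write $g^{(1)}$ and $g^{(2)}$ for the images of $g\in\bG(\A)$ in $\bG(\A\otimes_\Q\A)$ under $a\mapsto a\otimes1$ and $a\mapsto1\otimes a$, and put
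$$\partial g=\log\bigl(g^{(1)}(g^{(2)})^{-1}\bigr)\in\mathfrak g\otimes\A\otimes\A.$$
All tensor products are algebraic and over $\Q$.

\begin{lem}\label{lem:descent}
Let $\bL$ be a subgroup of $\bG$ with Lie algebra $\mathfrak l$. Then $g\in\bL(\A)\bG(\Q)$ if and only if $\partial g\in\mathfrak l\otimes\A\otimes\A$.
\end{lem}

\begin{proof}
Complete a basis of $\mathfrak l$ by $\xi_1,\dots,\xi_n$ to a weak Malcev basis of $\mathfrak g$, and put $\sigma(c)=\exp(c_1\xi_1)\cdots\exp(c_n\xi_n)$. The map $(l,c)\mapsto l\sigma(c)$ and its inverse are polynomial over $\Q$. So it is a bijection $\bL(R)\times R^n\to\bG(R)$ for every commutative $\Q$-algebra $R$.

Write $g=l\sigma(c)$. Then $g\in\bL(\A)\bG(\Q)$ exactly when $c\in\Q^n$. On the other hand, $g^{(1)}\in\bL(\A\otimes\A)g^{(2)}$ exactly when $c_j\otimes1=1\otimes c_j$ for all $j$. These conditions are equivalent.
\end{proof}

\begin{prop}\label{prop:diag}
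In the setting of Theorem \ref{thm:rec}, let $p\in\bP(\A)$ and $\bar p=(p,\dots,p)$. There is a subgroup $\bL_p$ of $\bP^k$ such that
$$g(\tau)=\bigl(T^{z_1(\tau)}p,\dots,T^{z_k(\tau)}p\bigr)$$
equidistributes in $[\bP]^k$ to $\bar p\,m_{\bL_p}$.
\end{prop}

\begin{proof}
Put $y=g(0)$ and let $\bL\subset\bP^k$ be given by Lemma \ref{lem:equi}. Define
$$\phi_i(v)=\partial\bigl(y_i^{-1}T^vp\bigr),\qquad v\in H.$$
The map $v\mapsto\log T^vp$ has degree at most $s$, and $\bP$ has step at most $s$. So $\phi_i$ is a polynomial of degree at most $s^2$, with values in a $\Q$-vector space.

Multiplication in $\bP^k$ is coordinatewise. Hence Lemma \ref{lem:descent} gives
$$\bigl(\phi_1(z_1(\tau)),\dots,\phi_k(z_k(\tau))\bigr)=\partial\bigl(y^{-1}g(\tau)\bigr)\in\mathfrak l\otimes\A\otimes\A$$
for every $\tau\in\Q$. Sum these relations at $\tau=\tau_j$ with weights $\theta_j$. By \eqref{eq:curve},
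$$\partial(y^{-1}\bar p)=\bigl(\phi_1(0),\dots,\phi_k(0)\bigr)\in\mathfrak l\otimes\A\otimes\A.$$
By Lemma \ref{lem:descent} again, $\bar p=yl\gamma$ with $l\in\bL(\A)$ and $\gamma\in\bP^k(\Q)$. Thus $y\,m_\bL=\bar p\,\gamma^{-1}m_\bL$, and we take $\bL_p=\gamma^{-1}\bL\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rec}}
\begin{proof}
\emph{Step 1 ($\rho$ is homogeneous).} By the mean ergodic theorem, some point $p_0$ is generic for $\rho$ along a F\o lner sequence of $H$. Lemma \ref{lem:equi}, applied to $v\mapsto T^vp_0$, gives $\rho=p_0m_\bS$ for a subgroup $\bS$ of $\bP$.

Let $p\in p_0\bS(\A)$. The support of $\rho$ is the image of $p\bS(\A)$, and it is closed and invariant. Hence
$$\bL_p(\A)\subset\bS^k(\A)\bP^k(\Q).$$
In particular, countably many cosets of $\bS^k(\R)$ cover the connected group $\bL_p(\R)$. It follows that $\bL_p\subset\bS^k$.

\emph{Step 2 (the limit joining).} Fix a F\o lner sequence $(\Phi_n)$ of $\Q$. Let $\sigma_n$ be the law of $(T^{z_i(\tau)}p)_i$, where $p$ has law $\rho$ and $\tau$ is uniform in $\Phi_n$. By Proposition \ref{prop:diag}, $\sigma_n$ converges weakly to
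$$\sigma=\int\bar p\,m_{\bL_p}\,d\rho(p).$$
The integrand is Borel, being a pointwise limit of continuous maps. All marginals of $\sigma_n$ and $\sigma$ equal $\rho$. Approximating $1_A$ in $L^1(\rho)$ by continuous functions, we get $\sigma_n(A^k)\to\sigma(A^k)$. It remains to show that $\sigma(A^k)>0$.

\emph{Step 3 (positivity).} Let $\tilde A$ be the set of $q\in\bS(\A)$ such that $p_0q$ projects into $A$. It has positive Haar measure. There are only countably many subgroups. So we can find a compact set $C\subset\tilde A$ of positive Haar measure and a subgroup $\bL\subset\bS^k$ that serves as $\bL_{p_0q}$ for all $q\in C$.

Right translation is continuous in $L^1(\bS(\A))$. Hence, for all $l$ in a neighbourhood of the identity in $\bL(\A)$,
$$\int_C\prod_i1_C(ql_i)\,dq>0.$$
By Fubini's theorem, for $q$ in a set of positive measure, the set of $l\in\bL(\A)$ with $ql_i\in\tilde A$ for all $i$ has positive Haar measure. For such $q$ and $p=p_0q$ we have $\bar p\,m_\bL(A^k)>0$. Thus $\sigma(A^k)>0$.
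\end{proof}

\section{From recurrence to configurations}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
Let $s$ be given by Theorem \ref{thm:char} and put $D=s^2$. The implications (1)$\Rightarrow$(2) and (3)$\Rightarrow$(4) are immediate, and (2)$\Rightarrow$(3) is Lemma \ref{lem:colour}.

Assume (4), and take $x_j,t_j,\theta_j$ from Lemma \ref{lem:signed}. Replace $K$ by the countable subfield generated by their coordinates and the coefficients of $P$. The pattern stays non-degenerate. Identity \eqref{eq:signed} persists, since a map on a $\Q$-subspace extends, with the same degree, by a linear projection. It suffices to prove density regularity over this subfield.

Choose polynomial maps $x(\tau)$ and $t(\tau)$ with $x(j)=x_j$ and $t(j)=t_j$. For $\tau\in\Q$ put
$$z_i(\tau)=x(\tau)+P_i(t(\tau)).$$
Let $H$ be the $\Q$-span of the coefficients of the $z_i$. Then $H$ is finite-dimensional and \eqref{eq:curve} holds.

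Let $B$ have positive measure in a $V$-system, and put $f=\E[1_B\mid Z^s]$. Choose $\varepsilon>0$ such that $B'=\{f>\varepsilon\}$ has positive measure. By Theorems \ref{thm:model} and \ref{thm:rec}, there is $t_0=t(\tau_0)$ such that
$$B''=\bigcap_iT^{-P_i(t_0)}B'$$
has positive measure. Put $Q_i(a,\tau)=P_i(t_0+\tau a)-P_i(t_0)$. By Theorem \ref{thm:char} and Lemma \ref{lem:BL},
\begin{align*}
\M_a\M_\tau\,\mu\Bigl(\bigcap_iT^{-P_i(t_0+\tau a)}B\Bigr)&=\M_a\M_\tau\int\prod_iT^{P_i(t_0+\tau a)}f\,d\mu\\
&\geq\varepsilon^k\,\M_a\M_\tau\,\mu\Bigl(\bigcap_iT^{-Q_i(a,\tau)}B''\Bigr)>0.
\end{align*}
The pairs $(a,\tau)$ for which two of the $P_i(t_0+\tau a)$ coincide form a set of mean zero. So there is $t$ such that
\begin{equation}\label{eq:final}
P_1(t),\dots,P_k(t)\text{ are distinct}\qquad\text{and}\qquad\mu\Bigl(\bigcap_iT^{-P_i(t)}B\Bigr)>0.
\end{equation}

We finish with Furstenberg's correspondence principle. Suppose that density regularity fails for some $\delta$. Then each set $W_n$ of a F\o lner sequence of $V$ has a subset $A_n$ of density at least $\delta$ with no proper configuration. Let $\mu$ be a weak limit of the laws of $1_{A_n-v}\in\{0,1\}^V$, with $v$ uniform in $W_n$. It is invariant, and $B=\{\omega:\omega(0)=1\}$ has measure at least $\delta$. No $t$ satisfies \eqref{eq:final} for this $B$, a contradiction.
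\end{proof}

\subsection{Algebraic and transcendental coefficients}
\begin{proof}[Proof of Corollary \ref{cor:alg}]
A polynomial solution of \eqref{eq:obs} gives an obstruction. Suppose that there is none, and let $E\subset K$ be the number field generated by the coefficients of $P$. In each degree, \eqref{eq:obs} is a linear system over $E$ in the coefficients of the $\phi_i$. So it has no solution over $\overline\Q$ for any conjugate pattern $P^\sigma$, where $\sigma\colon E\to\overline\Q$ is an embedding.

Repeat the proof of Lemma \ref{lem:signed}, taking for $R$ the convolution algebra dual to the polynomials of degree at most $D$ on $\overline\Q^{\,d}$. This gives \eqref{eq:signed} for each $P^\sigma$, with weights in $\overline\Q$ and for ordinary polynomials $\phi$.

Suppose that $P$ has an obstruction of degree at most $D$ over $E$. Its functions are ordinary polynomials on the finite-dimensional $\Q$-space $E^d$. They extend to
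$$E^d\otimes\overline\Q=\prod_\sigma\overline\Q^{\,d},$$
where they satisfy \eqref{eq:obs} for the product of the patterns $P^\sigma$, taken in independent variables. Summing the first identity against the product of the signed averages gives $1=\sum_i\phi_i(0)=0$. So there is no such obstruction. By Theorem \ref{thm:main}, $P$ is regular over $E$, and hence over $K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trans}]
The differences are non-constant because $\alpha^6\neq1$. Set $x=0$, $u=-1/t$ and $r=t+u$. Every entry of the configuration then has the form $at-1/(at)$ with $a\neq0$. For $\phi\in\C[x]$, the constant term of the Laurent polynomial $\phi(at-1/(at))$ does not depend on $a$. Taking constant terms in \eqref{eq:obs} would thus give $1=0$. So there is no polynomial solution, and Corollary \ref{cor:alg} gives regularity when $\alpha$ is algebraic.

If $\alpha$ is transcendental, choose a derivation $y\mapsto y'$ of $\C$ with $\alpha'=\alpha$. For $z_{j,\zeta}=x+\zeta\alpha^jt+\zeta^{-1}\alpha^{-j}u$ we have
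$$S_j:=\sum_{\zeta^3=1}(z_{j,\zeta}')^2=3(x')^2+6(t'+jt)(u'-ju).$$
Therefore $S_1-2S_0+S_{-1}=-12tu$, and
$$\tfrac1{12}(S_1-2S_0+S_{-1})+(x+r+tu+1)-(x+r)=1.$$
The left side is a sum of functions of the separate entries, and it vanishes when all entries are equal. This gives an obstruction.
\end{proof}

\subsection{Reduction modulo primes}
\begin{proof}[Proof of Theorem \ref{thm:finite}]
In case (1), $P$ is density regular over $\Q$. Let $W\subset\Q^d$ be the finite set associated with $\delta$, and fix parameters $(x,t)$ for each proper configuration in $W$. Choose $M$ such that $W$ and these parameters are defined over $\Z[1/M]$, and such that every non-zero coordinate of an element of $W-W$ is a unit of this ring. Take $p_0=M$.

Then $W$ maps injectively to $R^d$, and its proper configurations map to proper configurations. If $A\subset R^d$ has density at least $\delta$, some translate of $A$ contains at least $\delta|W|$ points of $W$. So $A$ contains a proper configuration.

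In case (2), clear denominators to get integer polynomials with $\sum_i\phi_i=0$ and $\sum_i\phi_i(x+P_i(t))=b\neq0$. For an odd prime $p\nmid b$, choose $a$ with $ab\equiv(p-1)/2\pmod p$. Cut $\R/\Z$ into $4k$ equal half-open arcs, and colour $x\in\mathbb F_p^d$ by the arcs containing the numbers $a\phi_i(x)/p$. As in Lemma \ref{lem:colour}, a monochromatic configuration would give $\|ab/p\|_{\R/\Z}<1/4$, which is false. The largest colour class is the required set.
\end{proof}

\end{document}
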